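\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

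\title[Spectral deviations: a short proof]{A short proof of the spectral deviation bound for the damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anantharaman's fractal Weyl upper bound for the damped wave equation on a compact hyperbolic manifold, in its general semiclassical form. After the usual averaging, an energy inequality shows that the operator is dissipative up to a Hilbert--Schmidt term. The eigenvalues are then counted by taking the trace of a finite matrix. The argument needs no resolvent estimate, no Fourier integral operator and no Jensen formula. It also gives the variant for surfaces of variable negative curvature.
\end{abstract}

\maketitle

\section{Results on the eigenvalues of the damped wave equation}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\geq2$. For a real function $a\in C^\infty(M)$, the equation $(\partial_t^2-\Delta+2a\partial_t)v=0$ has a nonzero solution $e^{it\tau}u(x)$ exactly when
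\begin{equation}\label{e:dwe}
(-\Delta-\tau^2+2ia\tau)u=0
\end{equation}
has a nonzero solution. Such numbers $\tau$ form a discrete subset of a horizontal strip. The problem is to bound the number of those whose imaginary part is far from the mean value of $a$.

\subsection{Background}
The real parts of the eigenvalues obey Weyl's law \cite{MM,Sj}. Lebeau \cite{Leb} confined the imaginary parts, at high frequency, between the extreme time averages of $a$ along geodesics. Sj\"ostrand \cite{Sj} showed that, for an ergodic geodesic flow, almost all of them approach the mean of $a$. In negative curvature, Anantharaman \cite{An} bounded the number of exceptions by a power of the frequency, with an entropy as exponent; see also the survey \cite{No}.

Her proof develops the method of \cite{Sj}, and so do the later extensions known to us \cite{Kl,Go}. The damping is averaged along the flow. The operator is then modified by a term of small trace norm, the resolvent of the modified operator is estimated, and Jensen's formula is applied to a Fredholm determinant. For damped quantum maps, which are finite matrices, Schenck \cite{Sc} obtained a bound of the same type, with a different exponent, from Weyl's inequalities.

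\subsection{Semiclassical formulation}
We work in the generality of \cite{An}. Let $\Omega\subset\mathbb C$ be a bounded connected open set containing $\frac12$, and let
$$\cP(z)=P+i\hbar Q(z),\qquad P=-\frac{\hbar^2\Delta}2,\qquad z\in\Omega.$$
Here $Q(z)\in\Psi^1$ is holomorphic in $z$, with symbol estimates uniform on $\Omega$, and is formally self-adjoint for real $z$. The operator classes are recalled in Section \ref{s:symbols}. Equation \eqref{e:dwe} is the case $z=\hbar^2\tau^2/2$, $Q(z)=\sqrt{2z}\,a$. For a fixed $c>0$ we put
$$\Sigma_{\frac12}=\left\{z\in\Omega:\ \ker(\cP(z)-z)\neq0,\ |\Re z-\tfrac12|\leq c\hbar\right\},$$
and we count the points of this set with multiplicity (Section \ref{s:spec}).

The symbol of $P$ is $p_o=|\xi|^2/2$. On $S^*M=p_o^{-1}(\frac12)$ we have the geodesic flow $G^t$, its generator $X$, the Liouville probability measure $L$, and the set $\cM$ of invariant probability measures. We write $h_{KS}$ for the Kolmogorov--Sinai entropy. Let $q$ be the restriction to $S^*M$ of the principal symbol of $Q(\frac12)$. It is a real function independent of $\hbar$, and we set $\bar q=\int q\,dL$. By convention $\sup\emptyset=\log0=-\infty$.

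\subsection{The results, and the idea of the proof}
The following is the main theorem of \cite{An}.

\begin{thm}\label{t:main}
Let $M$ have constant curvature $-1$, and set
$$H(\alpha)=\sup\Big\{h_{KS}(\mu):\ \mu\in\cM,\ \int q\,d\mu=\alpha\Big\}.$$
For every $c>0$ and every $\alpha\geq\bar q$,
$$\limsup_{\hbar\to0}\frac{\log\sharp\{z\in\Sigma_{\frac12}:\ \Im z\geq\alpha\hbar\}}{|\log\hbar|}\leq H(\alpha).$$
For $\alpha\leq\bar q$, the same bound holds for the number of $z\in\Sigma_{\frac12}$ with $\Im z\leq\alpha\hbar$.
\end{thm}

We also recover its companion from \cite{An}, in which $\varphi$ is the infinitesimal unstable Jacobian.

\begin{thm}\label{t:vari}
On a surface of variable negative curvature, Theorem \ref{t:main} holds with $h_{KS}(\mu)/\int\varphi\,d\mu$ in place of $h_{KS}(\mu)$ in the definition of $H$.
\end{thm}

Both theorems follow from one estimate, valid on any $M$. We call a family of real functions $w=w_\hbar\in C^\infty(S^*M)$ a \emph{weight} if, for some $0\leq\delta<\frac12$ and all $k\geq0$,
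\begin{equation}\label{e:weight}
\norm{w}_{C^k}\leq C_k|\log\hbar|\,\hbar^{-\delta k},\qquad \norm{Xw}_{C^k}\leq C_k\hbar^{-\delta k}.
\end{equation}

\begin{thm}\label{t:count}
Let $w$ be a weight and let $\beta<\alpha$. There is $C>0$ such that, for small $\hbar$,
$$\sharp\{z\in\Sigma_{\frac12}:\ \Im z\geq\alpha\hbar\}\leq C\hbar^{1-d}\,L\{q+Xw>\beta\}.$$
If instead $\beta>\alpha$, the number of $z\in\Sigma_{\frac12}$ with $\Im z\leq\alpha\hbar$ is at most $C\hbar^{1-d}L\{q+Xw<\beta\}$.
\end{thm}

For the weights given by time averages, this estimate is implicit in \cite{Sj,An}. Our contribution is its proof, which is modelled on a fact about matrices. Let $A$ and $B$ be Hermitian with $B\leq\gamma$, and suppose that $A+iB+F$ has $N$ eigenvalues with imaginary part at least $\gamma+\theta$, where $\theta>0$. Taking the trace on the corresponding invariant subspace gives
\begin{equation}\label{e:model}
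(\gamma+\theta)N\leq\gamma N+\sqrt N\,\norm{F}_{\HS},\qquad\text{so}\qquad N\leq\theta^{-2}\norm{F}_{\HS}^2.
\end{equation}
This use of the trace goes back to Schur; for operators, see \cite{FLLS} and especially \cite{Ha}.

To reduce our problem to \eqref{e:model}, we take $A=(P-\frac12)/\hbar$ and measure the Hilbert--Schmidt norm of $F$ from the \emph{graph norm} of $A$ to $L^2$. This builds in the spectral window of width $\hbar$, and the norm can then be read off on hypersurfaces of $M$ (Section \ref{s:pert}). The trace argument tolerates this change of norm, the nonlinear dependence on $z$, and any error that tends to $0$ (Section \ref{s:trace}). As a result we do without the resolvent estimate of \cite{An}, its positive quantization, its trace asymptotics by Fourier integral operators, and its determinant bounds.

Two ingredients are kept from \cite{Sj,An}: averaging up to the Ehrenfest time, which we prove in Section \ref{s:ave}, and Kifer's large deviation theorem, which we quote as \cite{An} does. The energy inequality in Section \ref{s:pert} is the one used by Koch, Tataru and Zworski \cite[\S3]{KTZ} for $L^\infty$ bounds. The linearization in Section \ref{s:trace} is a classical device for holomorphic operator functions; compare \cite{GKL}.

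\section{The spectrum and its multiplicity}\label{s:spec}

Let $\cL(\zeta):\cD\to\cH$ be a holomorphic family of Fredholm operators between Hilbert spaces, defined on a connected open set and invertible at some point. Its \emph{eigenvalues}, the points where it is not invertible, are isolated. Near an eigenvalue $\zeta_0$ there is a factorization \cite{GS}, \cite[\S C.4]{DZ}
$$\cL(\zeta)=U_1(\zeta)\Big(\Pi_0+\sum_{j=1}^m(\zeta-\zeta_0)^{k_j}\Pi_j\Big)U_2(\zeta).$$
The $U_i$ are holomorphic and invertible, $\Pi_1,\dots,\Pi_m$ are mutually disjoint projections of rank one, $\Pi_0=I-\sum_{j\geq1}\Pi_j$, and $k_j\geq1$. The \emph{multiplicity} of $\zeta_0$ is $\sum k_j$. In \cite{Sj,An} it is defined as the order of vanishing of $\det((\cL+K)^{-1}\cL)$, for any holomorphic $K$ of finite rank that makes $\cL+K$ invertible. The choice $K=U_1U_2-\cL$ shows that the two definitions agree.

Let $\cV_{\zeta_0}$ be the space of finite sums $u(\zeta)=\sum_{l\geq1}(\zeta-\zeta_0)^{-l}u_l$, with $u_l\in\cD$, such that $\cL(\zeta)u(\zeta)$ is holomorphic at $\zeta_0$. Taking the polar part of $U_2u$ identifies $\cV_{\zeta_0}$ with the corresponding space for the middle factor. Hence \emph{the dimension of $\cV_{\zeta_0}$ is the multiplicity of $\zeta_0$}.

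The family $\cP(z)-z:H^2(M)\to L^2(M)$ is Fredholm of index $0$. Suppose that $(\cP(z)-z)u=0$ and $\norm u=1$. By ellipticity of $P$ we have $\norm{u}_{H^2_\hbar}\leq C+C\hbar\norm u_{H^2_\hbar}$, so $u$ is bounded in $H^2_\hbar$ for small $\hbar$, and
\begin{equation}\label{e:apriori}
\Im z=\hbar\Re\la Q(z)u,u\ra=\cO(\hbar).
\end{equation}
In particular the family is invertible somewhere. We now write $z=\frac12+\hbar\zeta$ and
$$\cL_\hbar(\zeta)=\hbar^{-1}(\cP(z)-z)=A+iQ(\tfrac12+\hbar\zeta)-\zeta,\qquad A=\frac{P-\frac12}\hbar.$$
By \eqref{e:apriori}, the points of $\Sigma_{\frac12}$ correspond to eigenvalues $\zeta$ in a fixed disc. We take $\cH=L^2(M)$ and $\cD=H^2(M)$, with the norm
$$\norm u_\cD^2=\norm u^2+\norm{Au}^2.$$
Note that $\norm u_{H^2_\hbar}\leq C\norm u_\cD$. For an operator $F:\cD\to\cH$, the Hilbert--Schmidt norm $\norm F_{\HS}$ always refers to this norm on $\cD$.

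\section{Facts about the geodesic flow in negative curvature}\label{s:chaos}

\subsection{Growth of derivatives}
In curvature $-1$, the Jacobi equation $J''=J$ gives
\begin{equation}\label{e:growth}
\norm{DG^t}\leq Ce^{|t|},\qquad t\in\IR.
\end{equation}

\begin{lem}\label{l:deriv}
If a smooth flow $G^t$ on $S^*M$ satisfies \eqref{e:growth}, then $\norm{f\circ G^t}_{C^k}\leq C_{k,f}\,e^{k|t|}$ for all smooth $f$ and all $k\geq0$.
\end{lem}

\begin{proof}
By symmetry, assume $t\geq0$. Let $m_k(t)$ be the supremum norm of the $k$-th covariant derivative of the map $G^t$. By the chain rule it is enough to show that $m_k(t)=\cO(e^{kt})$ for $k\geq1$. The case $k=1$ is \eqref{e:growth}. Fix $t_0>0$ with $m_1(t_0)<e^{2t_0}$. For $k\geq2$, differentiate $G^{t_0}\circ G^t$ and use induction on $k$ to get
$$m_k(t+t_0)\leq m_1(t_0)\,m_k(t)+C_ke^{kt}.$$
Since $m_1(t_0)<e^{kt_0}$, iterating this inequality proves the claim.
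\end{proof}

\subsection{Entropy and large deviations}
In negative curvature $G^t$ is a transitive Anosov flow. Let $\varphi$ be the derivative at $t=0$ of the Jacobian of $G^t$ along the unstable bundle. In curvature $-1$ we have $\varphi=d-1$. In general we may assume $\varphi>0$, after replacing it by a long time average; this changes its integrals over orbit segments by a bounded amount.

We use the following standard facts \cite{BR,FH}. The set $\cM$ is compact, and $h_{KS}$ is affine and upper semicontinuous on it. Moreover $h_{KS}(\mu)\leq\int\varphi\,d\mu$, with equality for $\mu=L$. We write $\la f\ra_T=\frac1T\int_{-T/2}^{T/2}f\circ G^t\,dt$.

\begin{thm}[{Kifer \cite[Theorem 3.4]{Ki}}]\label{t:kifer}
Consider a smooth transitive Anosov flow on $S^*M$ that preserves a smooth positive measure. For $f$ smooth and $\beta\in\IR$,
$$\limsup_{T\to\infty}\frac1T\log L\{\la f\ra_T\geq\beta\}\leq\sup\Big\{h_{KS}(\mu)-\int\varphi\,d\mu:\ \mu\in\cM,\ \int f\,d\mu\geq\beta\Big\},$$
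where $\la f\ra_T$, $\cM$, $h_{KS}$ and $\varphi$ refer to that flow.
\end{thm}

For the geodesic flow, put $e(\mu)=(d-1)h_{KS}(\mu)/\int\varphi\,d\mu$. In both Theorem \ref{t:main} and Theorem \ref{t:vari}, $H(\alpha)$ is the supremum of $e(\mu)$ under the constraint $\int q\,d\mu=\alpha$. Let $H^+(\alpha)$ be the supremum under the constraint $\int q\,d\mu\geq\alpha$.

\begin{lem}\label{l:H}
If $\alpha\geq\bar q$, then $H^+(\beta)\to H(\alpha)$ as $\beta\uparrow\alpha$.
\end{lem}

\begin{proof}
Compactness and upper semicontinuity give $H^+(\beta)\to H^+(\alpha)$. If $\int q\,d\mu\geq\alpha$, some convex combination $\nu$ of $\mu$ and $L$ has $\int q\,d\nu=\alpha$. The number $e(\nu)$ lies between $e(\mu)$ and $e(L)=d-1\geq e(\mu)$. Thus $H^+(\alpha)=H(\alpha)$.
\end{proof}

\section{Averaging}\label{s:ave}

We first construct a weight for which $q+Xw$ is a time average of $q$, as in \cite{Sj,An}.

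\begin{lem}\label{l:weight}
Let $G^t$ be a smooth flow on $S^*M$ satisfying \eqref{e:growth}, with generator $X$, and let $f$ be real and smooth. Let $0<\delta<\frac12$ and $T=2\delta|\log\hbar|$. Then
$$w=\int_{-T/2}^{T/2}\Big(\frac{\sgn t}2-\frac tT\Big)f\circ G^t\,dt$$
satisfies $f+Xw=\la f\ra_T$ and the bounds \eqref{e:weight}.
\end{lem}

\begin{proof}
For the identity, write $X(f\circ G^t)=\partial_t(f\circ G^t)$ and integrate by parts on each side of $t=0$. For the bounds, note that $\norm{f\circ G^t}_{C^k}\leq C_k\hbar^{-\delta k}$ when $|t|\leq T/2$, by Lemma \ref{l:deriv}.
\end{proof}

From here to the end of \S\ref{p:count}, $M$ is arbitrary and $w$ is any weight. Fix a real $\chi\in C_c^\infty(0,\infty)$ with $\chi(\frac12)=1$. We extend functions from $S^*M$ to $T^*M$ by
$$f^\sharp(x,\xi)=\chi(p_o(x,\xi))\,f(x,\xi/|\xi|).$$
Then $w^\sharp\in|\log\hbar|\,S^0_\delta$ and $\{p_o,w^\sharp\}=|\xi|(Xw)^\sharp\in S^0_\delta$. Put
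$$W=\Op(w^\sharp),\qquad Q_w=Q(\tfrac12)+\Op(\{p_o,w^\sharp\})\in\Psi^1_\delta.$$
The symbol of $Q_w$ equals $q+Xw$ on $S^*M$. Since $W$ is bounded on $L^2$ and on $H^2$, the operator $e^W$ is an automorphism of both spaces. Conjugating by it preserves eigenvalues and their multiplicities.

\begin{prop}\label{p:ave}
We have $e^W\cL_\hbar(\zeta)e^{-W}=A+iQ_w-\zeta+R(\zeta)$, where $R$ is holomorphic and $\norm{R(\zeta)}_{\cD\to L^2}\to0$ as $\hbar\to0$, uniformly for bounded $\zeta$.
\end{prop}

\begin{proof}
Let $\eps=\hbar^{1-2\delta}|\log\hbar|$. Since $\norm W=\cO(|\log\hbar|)$, there is $C_*$ with $\norm{e^{sW}}\leq\hbar^{-C_*}$ for $|s|\leq1$. If $Y\in\Psi^1_\delta$ and $k\geq1$, then $\ad_W^kY\in\eps^k\Psi^0_\delta$. Taylor's formula in $s$ therefore gives, for $|s|\leq1$,
\begin{equation}\label{e:taylor}
\norm{e^{sW}Ye^{-sW}-Y}_{L^2\to L^2}\leq\sum_{k=1}^{n-1}C_k\eps^k+C_n\hbar^{-2C_*}\eps^n=\cO(\eps),
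\end{equation}
once $n$ is fixed large enough. By \eqref{e:comm}, $[W,A]-i\Op(\{p_o,w^\sharp\})\in\eps\Psi^0_\delta$. So \eqref{e:taylor} applies to $Y=[W,A]$, and
$$e^WAe^{-W}=A+\int_0^1e^{sW}[W,A]e^{-sW}ds=A+i\Op(\{p_o,w^\sharp\})+\cO_{L^2\to L^2}(\eps).$$
It also applies to $Y=Q(\frac12+\hbar\zeta)$. Finally, $Q(\frac12+\hbar\zeta)-Q(\frac12)=\cO_{\cD\to L^2}(\hbar)$ for bounded $\zeta$, by Cauchy's estimates.
\end{proof}

\section{Perturbations with controlled Hilbert--Schmidt norm}\label{s:pert}

As a map from $\cD$ to $L^2$, a pseudodifferential operator is determined, up to a small error, by the values of its symbol on $S^*M$.

\begin{lem}\label{l:vanish}
If $Y\in\Psi^1_\delta$ has a symbol $y$ that vanishes on $S^*M$, then $\norm Y_{\cD\to L^2}=\cO(\hbar^{1-2\delta})$.
\end{lem}

\begin{proof}
By Taylor's formula, $y=(p_o-\frac12)y'$ with $y'\in\hbar^{-\delta}S^{-1}_\delta$. By \eqref{e:prod}, $Y-\hbar\Op(y')A\in\hbar^{1-2\delta}\Psi^0_\delta$.
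\end{proof}

We use this freedom to remove one variable from the symbol.

\begin{prop}\label{p:HS}
Let $Y\in\Psi^1_\delta$ have symbol $y$. There is $F\in\Psi^0_\delta$ such that
$$\norm{Y-F}_{\cD\to L^2}=\cO(\hbar^{1-2\delta}),\qquad\norm F_{\HS}^2\leq C\hbar^{1-d}\int_{S^*M}|y|^2\,dL.$$
\end{prop}

\begin{proof}
We have $\partial_\xi p_o\neq0$ on $S^*M$. So each point of $S^*M$ has a neighbourhood $U\subset T^*M$, lying over a chart with coordinates $x=(x_1,x')$, such that
$$S^*M\cap U=\{(x,\xi):\ (x,\xi')\in U',\ \xi_1=\lambda(x,\xi')\}$$
with $U'$ open. After shrinking $U$, we may assume that $dx\,d\xi'\leq C\,dL$ on this graph, and that $\lambda$ extends to a real $C_c^\infty$ function of $(x,\xi')$ supported over the chart. Choose finitely many functions $\psi$, each in $C_c^\infty(U)$ for such a $U$, whose sum is $1$ on $S^*M$.

Fix one $\psi$. Let $\chi_0$ be a cutoff in the chart, equal to $1$ near the projection of $\supp\psi$ to $M$. Let $\tilde\psi\in C_c^\infty(U')$ be equal to $1$ on the projection of $S^*M\cap\supp\psi$ to $U'$. Define
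$$b(x,\xi')=\tilde\psi(x,\xi')\,y(x,\lambda(x,\xi'),\xi'),\qquad J=\psi(x,\hbar D)\chi_0,\qquad F_\psi=b(x,\hbar D')J.$$
The operator $F_\psi\in\Psi^0_\delta$ has symbol $b\psi$, which equals $y\psi$ on $S^*M$. By Lemma \ref{l:vanish}, $F=\sum_\psi F_\psi$ satisfies the first bound.

For the second bound, let $u\in\cD$, $v=Ju$ and $f=(\hbar D_1-\lambda(x,\hbar D'))v$. The symbol $(\xi_1-\lambda)\psi$ vanishes on $S^*M$, so Lemma \ref{l:vanish} with $\delta=0$ gives $\norm f\leq C\hbar\norm u_\cD$. For each $x_1$, the operator $\lambda(x,\hbar D')$ is self-adjoint on $L^2(\IR^{d-1})$ up to $\cO(\hbar)$. Hence, with norms taken in $L^2(\IR^{d-1})$,
$$\frac d{dx_1}\norm{v(x_1,\cdot)}^2\leq C\norm{v(x_1,\cdot)}^2+\frac2\hbar\norm{f(x_1,\cdot)}\,\norm{v(x_1,\cdot)}.$$
Since $v$ has compact support, integration gives $\norm{v(x_1,\cdot)}\leq C\norm u_\cD$ for all $x_1$. In other words, the maps $J_{x_1}:u\mapsto(Ju)(x_1,\cdot)$ are uniformly bounded from $\cD$ to $L^2(\IR^{d-1})$.

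For fixed $x_1$, Plancherel's formula shows that the squared Hilbert--Schmidt norm of $b(x,\hbar D')$ on $L^2(\IR^{d-1})$ is $(2\pi\hbar)^{1-d}\int|b|^2dx'd\xi'$. Therefore
$$\norm{F_\psi}_{\HS}^2\leq C\int\norm{b(x,\hbar D')J_{x_1}}_{\HS}^2\,dx_1\leq C\hbar^{1-d}\int|b|^2\,dx\,d\xi'\leq C\hbar^{1-d}\int_{S^*M}|y|^2\,dL.\qedhere$$
\end{proof}

\begin{coro}\label{c:decomp}
Let $\beta<\gamma$. Then
$$e^W\cL_\hbar(\zeta)e^{-W}=A+iB+F+E(\zeta)-\zeta,$$
where $B$ and $F$ are independent of $\zeta$ and uniformly bounded on $L^2$,
$$B=B^*\leq\gamma,\qquad\norm F_{\HS}^2\leq C\hbar^{1-d}L\{q+Xw>\beta\},$$
and $E$ is holomorphic, with $\norm{E(\zeta)}_{\cD\to L^2}\to0$ uniformly for bounded $\zeta$. If $\beta>\gamma$, the same holds with $B\geq\gamma$ and with the set $\{q+Xw<\beta\}$.
\end{coro}

\begin{proof}
Choose a smooth real function $\kappa$ on $\IR$ with $\kappa(t)^2=\gamma-t$ for $t\leq\beta$. Put
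$$\Phi=\Op\big((\kappa(q+Xw))^\sharp\big)\in\Psi^0_\delta,\qquad B=\gamma-\Phi^*\Phi.$$
On $S^*M$, the symbol of $Y=i(Q_w-B)$ is bounded, and it vanishes wherever $q+Xw\leq\beta$. Now combine Propositions \ref{p:ave} and \ref{p:HS}, with $E=R+Y-F$. If $\beta>\gamma$, take $\kappa(t)^2=t-\gamma$ for $t\geq\beta$, and $B=\gamma+\Phi^*\Phi$.
\end{proof}

\section{A trace inequality}\label{s:trace}

\subsection{Counting eigenvalues}
Here is the form of \eqref{e:model} that we need. In this subsection $A$ is any self-adjoint operator on a Hilbert space $\cH$, and $\cD$ is its domain with the graph norm. Given $C_0\geq1$ and $0<\theta\leq1$, put
$$r=20C_0^2/\theta,\qquad K=2(1+r+2C_0).$$

\begin{prop}\label{p:trace}
Let $\cL(\zeta)=A+iB+F+E(\zeta)-\zeta$ be a family as in Section \ref{s:spec}, defined near the disc $|\zeta|\leq r$. Assume that $B$ and $F$ have norm at most $C_0$ on $\cH$, that $B=B^*\leq\gamma$, and that $\norm{E(\zeta)}_{\cD\to\cH}\leq\theta/(4K)$ on the disc. Then the number $N$ of eigenvalues with $|\zeta|\leq C_0$ and $\Im\zeta\geq\gamma+\theta$, counted with multiplicity, satisfies
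$$N\leq4K^2\theta^{-2}\norm F_{\HS}^2.$$
\end{prop}

\begin{proof}
\emph{Step 1: a matrix with these eigenvalues.} Let $\cV$ be the direct sum of the spaces $\cV_{\zeta_0}$ over the eigenvalues being counted. It is an $N$-dimensional space of $\cD$-valued rational functions vanishing at infinity. For $u\in\cV$, set
$$u^0=\lim_{\zeta\to\infty}\zeta u(\zeta),\qquad Zu=\zeta u-u^0.$$
The map $Z$ preserves each $\cV_{\zeta_0}$, and on that space $Z-\zeta_0$ lowers the order of the pole. So the eigenvalues of $Z$ are exactly the $N$ numbers being counted.

We regard $\cV$ as a subspace of the $\cH$-valued $L^2$ functions on the circle $|\zeta|=r$, with normalized arc length. Write $\la\cdot,\cdot\ra_\circ$ and $\norm\cdot_\circ$ for this Hilbert structure, and $\norm\cdot_{\circ\cD}$ for the norm of $\cD$-valued functions. Let $\pi$ be the orthogonal projection onto the negative powers of $\zeta$. For $u\in\cV$ we have $\pi u=u$ and $\pi(\zeta u)=Zu$, so $\norm Z\leq r$. Also $\pi(\cL u)=0$, because $\cL u$ is holomorphic in the disc. That is,
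\begin{equation}\label{e:Z}
Zu=(A+iB+F)u+\pi(Eu).
\end{equation}

\emph{Step 2: bounds on $Z$.} By \eqref{e:Z}, $\norm{Au}_\circ\leq(r+2C_0)\norm u_\circ+\frac12\norm u_{\circ\cD}$. Hence
\begin{equation}\label{e:graph}
\norm u_{\circ\cD}\leq K\norm u_\circ,\qquad\norm{Eu}_\circ\leq\tfrac\theta4\norm u_\circ.
\end{equation}
Since $A$ is self-adjoint, \eqref{e:Z} also gives
\begin{equation}\label{e:im}
\Im\la Zu,u\ra_\circ=\la Bu,u\ra_\circ+\Im\la Fu,u\ra_\circ+\Im\la Eu,u\ra_\circ.
\end{equation}
Thus $\Im Z=(Z-Z^*)/2i$ has norm at most $3C_0$ on $\cV$. The eigenvalues of $Z$ have modulus at most $C_0$, so
\begin{equation}\label{e:schur}
\Tr Z^*Z=\Re\Tr Z^2+2\Tr(\Im Z)^2\leq19C_0^2N.
\end{equation}
The point of \eqref{e:schur} is that it does not involve $r$.

\emph{Step 3: the trace.} Sum \eqref{e:im} over an orthonormal basis $e_1,\dots,e_N$ of $\cV$. Using \eqref{e:graph}, we get
\begin{equation}\label{e:sum}
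(\gamma+\theta)N\leq\Im\Tr Z\leq\gamma N+\sum_j\norm{Fe_j}_\circ+\frac{\theta N}4.
\end{equation}
Since $e_j=\zeta^{-1}(e_j^0+Ze_j)$, we have
$$\norm{Fe_j}_\circ\leq r^{-1}\norm{Fe_j^0}+r^{-1}C_0\norm{Ze_j}_\circ.$$
The vector $u^0$ is the mean of $\zeta u$ on the circle. By \eqref{e:graph}, the map $u\mapsto u^0$ therefore has norm at most $rK$ from $\cV$ to $\cD$, and so $\sum_j\norm{Fe_j^0}^2\leq r^2K^2\norm F_{\HS}^2$. By the Cauchy--Schwarz inequality and \eqref{e:schur},
$$\sum_j\norm{Fe_j}_\circ\leq K\sqrt N\,\norm F_{\HS}+\frac{5C_0^2N}r=K\sqrt N\,\norm F_{\HS}+\frac{\theta N}4.$$
Together with \eqref{e:sum}, this gives $\theta N/2\leq K\sqrt N\,\norm F_{\HS}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:count}}\label{p:count}
For $\beta<\alpha$, choose $\gamma\in(\beta,\alpha)$ with $\theta=\alpha-\gamma\leq1$. Let $\cL=e^W\cL_\hbar e^{-W}$, decomposed as in Corollary \ref{c:decomp}. Fix $C_0\geq1$, independent of $\hbar$, which bounds $\norm B$, $\norm F$, and $|\zeta|$ for all the points of $\Sigma_{\frac12}$. This determines $r$ and $K$. For small $\hbar$ the hypothesis on $E$ holds, and Proposition \ref{p:trace} gives the result. For $\beta>\alpha$, use the second case of Corollary \ref{c:decomp} and apply Proposition \ref{p:trace} to $-\cL(-\zeta)$, with $-\gamma$ in place of $\gamma$.\qed

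\subsection{Proof of Theorem \ref{t:main}}
Let $\alpha\geq\bar q$, and call $\ell$ the upper limit to be bounded. Take $\beta<\alpha$ and $0<\delta<\frac12$. Apply Theorem \ref{t:count} to the weight of Lemma \ref{l:weight} with $f=q$, for which $q+Xw=\la q\ra_T$ and $T=2\delta|\log\hbar|$. Theorem \ref{t:kifer}, with $\varphi=d-1$, then yields
$$\ell\leq d-1+2\delta\big(H^+(\beta)-(d-1)\big).$$
Let $\delta\uparrow\frac12$ and then $\beta\uparrow\alpha$. By Lemma \ref{l:H}, $\ell\leq H(\alpha)$. For $\alpha\leq\bar q$, use the second half of Theorem \ref{t:count}, and apply Theorem \ref{t:kifer} and Lemma \ref{l:H} to $-q$.\qed

\subsection{Proof of Theorem \ref{t:vari}}
Only the weight changes. As in \cite{An}, we reparametrize the flow. Given $\eps>0$, choose a smooth $\phi$ with $\varphi<\phi\leq(1+\eps)\varphi$, and let $\bar G^t$ be the flow of $X/\phi$. Thus $\bar G^t(\rho)=G^\sigma(\rho)$, where $\sigma=\sigma(t,\rho)$ is defined by $\int_0^\sigma\phi(G^s\rho)\,ds=t$.

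On a surface the stable and unstable bundles are lines, and $G^s$ preserves volume. Hence $\norm{DG^s_\rho}\leq C\exp|\int_0^s\varphi(G^{s'}\rho)\,ds'|$. For $s$ between $0$ and $\sigma$, this is at most $Ce^{\Lambda|t|}$, where $\Lambda=\max(\varphi/\phi)<1$. Differentiating the equation for $\sigma$ gives $\norm{D_\rho\sigma}\leq C|t|e^{\Lambda|t|}$. It follows that $\bar G^t$ satisfies \eqref{e:growth}.

Apply Lemma \ref{l:weight} to $\bar G^t$ and $f=(q-\beta)/\phi$. We obtain a weight $w$ with
$$q+Xw=\beta+\phi\,\la f\ra_T,$$
where the average is taken along $\bar G^t$. So $\{q+Xw>\beta\}=\{\la f\ra_T>0\}$.

The flow $\bar G^t$ is transitive and Anosov, and it preserves $\phi L$. Its invariant probability measures are the $\phi\mu/\int\phi\,d\mu$ with $\mu\in\cM$. The entropy and the unstable exponent of such a measure are those of $\mu$ divided by $\int\phi\,d\mu$, by Abramov's formula \cite{FH}. For $\beta<\alpha$, Theorems \ref{t:count} and \ref{t:kifer} now give
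$$\ell\leq1+2\delta\sup\Big\{\frac{h_{KS}(\mu)-\int\varphi\,d\mu}{\int\phi\,d\mu}:\ \mu\in\cM,\ \int q\,d\mu\geq\beta\Big\}\leq1+\frac{2\delta}{1+\eps}\big(H^+(\beta)-1\big).$$
Let $\eps\to0$, $\delta\uparrow\frac12$ and $\beta\uparrow\alpha$, and use Lemma \ref{l:H}. The case $\alpha\leq\bar q$ is symmetric, as before.\qed

\section{Symbol classes}\label{s:symbols}

We list the textbook facts used above; see \cite[Ch.~7]{DS}, \cite[Ch.~4 and 14]{Zw} and \cite[\S3]{DG}. For $0\leq\delta<\frac12$, the class $S^m_\delta$ consists of the $\hbar$-dependent functions on $T^*M$ that satisfy, in local coordinates,
$$|\partial_x^\mu\partial_\xi^\nu a|\leq C_{\mu\nu}\,\hbar^{-\delta(|\mu|+|\nu|)}\la\xi\ra^{m-|\nu|}.$$
Fix a finite partition of unity $(\chi_j)$ subordinate to charts, and cutoffs $\chi_j'$ in these charts, equal to $1$ near $\supp\chi_j$. Put $\Op(a)=\sum_j\chi_j'\,(\chi_ja)(x,\hbar D)\,\chi_j'$, using the left quantization in each chart. The class $\Psi^m_\delta$ consists of the operators $\Op(a)$ with $a\in S^m_\delta$, plus smoothing operators of size $\cO(\hbar^\infty)$. We write $\Psi^m=\Psi^m_0$. We say that $Y\in\Psi^m_\delta$ \emph{has symbol} $y\in S^m_\delta$ if $Y-\Op(y)\in\hbar^{1-2\delta}\Psi^{m-1}_\delta$.

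Elements of $\Psi^m_\delta$ are uniformly bounded from $H^{s+m}_\hbar$ to $H^s_\hbar$. Symbols are invariant under changes of coordinates, multiply under composition, and are conjugated under taking adjoints. In particular $[\Psi^m_\delta,\Psi^{m'}_\delta]\subset\hbar^{1-2\delta}\Psi_\delta^{m+m'-1}$.

When one factor is $P$ the remainders are smaller. For $a\in S^m_\delta$,
\begin{align}
\Op(a)P-\Op(ap_o)&\in\hbar^{1-\delta}\Psi^{m+1}_\delta,\label{e:prod}\\
[P,\Op(a)]-\tfrac\hbar i\Op(\{p_o,a\})&\in\hbar^{2-2\delta}\Psi^m_\delta.\label{e:comm}
\end{align}
In a chart, both follow from the composition formula, since derivatives falling on the symbol of $P$ cost nothing. In \eqref{e:comm}, the partition of unity adds $\hbar$ times an operator with symbol $-ia\sum_j\{p_o,\chi_j\}=0$, and this belongs to the remainder.

Finally, let $b(x,\xi')$ and $\psi(x,\xi)$ be supported in fixed compact sets over a chart and obey the $S^0_\delta$ bounds. Then $b(x,\hbar D')\psi(x,\hbar D)\chi_0$, with $\chi_0$ as in Section \ref{s:pert}, belongs to $\Psi^m_\delta$ for every $m$ and has symbol $b\psi$. This is the composition theorem on $\IR^d$ with the order functions $1$ and $\la\xi\ra^{-n}$, for arbitrary $n$.

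\end{document}
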